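\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dis}{dist}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lam}{\lambda}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title[The exact shape of a S\'os permutation]{The exact Schensted shape of a S\'os permutation and the sharp Two Slope Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liechty and Petersen showed that, for irrational $\alpha$, the boundary of the Schensted shape of $(\alpha i \bmod 1)_{i=1}^n$ passes within distance $8$ of every point of an explicit broken line with two slopes. We determine the shape exactly. It follows that the distance is always less than $2$, and less than $\sqrt2$ away from the axes, and we show that both constants are best possible. We also find the limit law and the expected shape of a random S\'os permutation. In particular, its longest increasing subsequence has expected length asymptotic to $16\sqrt n/\pi^2$.
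\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(0,1)$ be irrational, and write $f(i)=\alpha i-\fl{\alpha i}$. The \emph{S\'os permutation} $w=w(n,\alpha)\in S_n$ is defined by $f(w(1))<\cdots<f(w(n))$. These permutations go back to the work of S\'os \cite{Sos} and Sur\'anyi \cite{Suranyi} on the Three Gaps Theorem; see \cite{BKPT} for a modern account. Their longest monotone subsequences were studied by del Junco and Steele \cite{dJS} and by Boyd and Steele \cite{BS}. Liechty and Petersen \cite{LP} then described the whole Schensted shape up to a bounded error.

The purpose of this paper is to remove that error.

\subsection{The shape of a permutation}

Schensted insertion \cite{Schensted} assigns a partition $\lam=\sh(w)$ of $n$ to each $w\in S_n$, with $\sh(w)=\sh(w^{-1})$. Thus the shape of $w(n,\alpha)$ is also that of the list $(f(1),\ldots,f(n))$. We write $\lam'$ for the conjugate partition. Let $I_k$ (respectively $D_k$) be the largest size of a union of $k$ increasing (respectively decreasing) subsequences. All we need about the shape is the following result.

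\begin{thm}[Greene \cite{Greene}]\label{thm:greene}
For every $k$, we have $I_k=\lam_1+\cdots+\lam_k$ and $D_k=\lam'_1+\cdots+\lam'_k$.
\end{thm}

For integers $j,k\ge1$, the \emph{cell} $(j,k)$ is the square $[j-1,j]\times[k-1,k]$. The planar set $A_\lam$ is the union of the cells with $j\le\lam_k$. We write $\partial A_\lam$ for its boundary relative to the quadrant $[0,\infty)^2$, that is, for the staircase from $(0,\lam_1')$ to $(\lam_1,0)$.

\subsection{Arms, legs and two slopes}

Let $p_j/q_j$ be the convergents of $\alpha$, with $p_0/q_0=0/1$, and put $\delta_j=|\alpha-p_j/q_j|$. As in \cite{LP}, we assume
\begin{equation}\label{eq:nontrivial}
n>1/\alpha \quad\text{and}\quad n>1/(1-\alpha),
\end{equation}
since otherwise $\lam$ is a single row or column. There is then a unique $m\ge0$ with $\delta_{m+1}<1/n<\delta_m$. Let $e$ be the even member of $\{m,m+1\}$ and $o$ the odd one, and set
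\begin{equation}\label{eq:params}
W=q_o(1+n\delta_o),\qquad H=q_e(1+n\delta_e),\qquad \eta=q_o^2\delta_o,\qquad \xi=q_e^2\delta_e.
\end{equation}
The region
\begin{equation}\label{eq:Q}
Q=\{(x,y)\in[0,\infty)^2 : x+2\eta y\le W,\ y+2\xi x\le H\}
\end{equation}
is a convex quadrilateral with vertices $(0,0)$, $(W,0)$, $(s,t)$ and $(0,H)$, where
\begin{equation}\label{eq:st}
s=\frac{n\delta_o-1}{q_e(\delta_o-\delta_e)},\qquad t=\frac{1-n\delta_e}{q_o(\delta_o-\delta_e)}.
\end{equation}
Its upper boundary is the graph of the function $L(x)=\min\{H-2\xi x,\,(W-x)/(2\eta)\}$ on $[0,W]$.

Boyd and Steele \cite{BS} proved that $W-2<\lam_1\le W$ and $H-2<\lam_1'\le H$. The main result of \cite{LP}, whose numbering we quote from the arXiv version, is as follows.

\begin{thm}[Two Slope Theorem, Theorems 5 and 6 of \cite{LP}]\label{thm:LP}
We have $|\lam_k-(W-2\eta k)|<4+2\eta$ for $1\le k\le t-1$, and $|\lam'_j-(H-2\xi j)|<4+2\xi$ for $1\le j\le s-1$. Moreover,
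\[
\dis\big((x,L(x)),\partial A_\lam\big)<8\qquad\text{for } 0\le x\le W.
\]
\end{thm}

We know of no later improvement. On numerical evidence, \cite[Remark 2]{LP} suggests that the distance is in fact below $2$.

\subsection{The shape of $w(n,\alpha)$}

Our first result gives every row and column of $\lam$.

\begin{thm}[Exact shape]\label{thm:exact}
Assume \eqref{eq:nontrivial}, let $\lam=\sh(w(n,\alpha))$, and put
\[
T=\fl{W-\eta t}-\fl{\eta t},\qquad K=\fl{H-\xi s}-\fl{\xi s}.
\]
Every cell of $A_\lam$ lies in the first $K$ rows or in the first $T$ columns, and these are given as follows.
\begin{enumerate}
\item For $1\le k\le K$, the row length $\lam_k$ is the number of integers that occur at least $k$ times in the list $(p_oi-q_o\fl{\alpha i})_{i=1}^n$. Equivalently,
\[
I_k=n-\#\{1\le i\le n-kq_o : f(i)\ge kq_o\delta_o\}.
\]
\item For $1\le j\le T$, the column length $\lam'_j$ is the number of integers that occur at least $j$ times in the list $(q_e\fl{\alpha i}-p_ei)_{i=1}^n$. Equivalently,
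\[
D_j=n-\#\{1\le i\le n-jq_e : f(i)<1-jq_e\delta_e\}.
\]
\end{enumerate}
\end{thm}

For example, take $\alpha=\sqrt2-1$ and $n=20$. Then $p_o/q_o=1/2$, $p_e/q_e=2/5$, $T=2$ and $K=5$. The values in the first list have multiplicities $3,5,6,5,1$, so the first five rows have lengths $5,4,4,3,3$. The values in the second list have multiplicities $3,4,4,4,4,1$, so the first two columns have lengths $6,5$. Hence $\lam=(5,4,4,3,3,1)$.

Our second result is the optimal form of Theorem \ref{thm:LP}.

\begin{thm}[Sharp Two Slope Theorem]\label{thm:sharp}
Assume \eqref{eq:nontrivial}, and let $\lam=\sh(w(n,\alpha))$.
\begin{enumerate}
\item Every cell contained in $Q$ belongs to $A_\lam$, and every cell of $A_\lam$ meets the interior of $Q$.
\item For all $0\le x\le W$,
\[
\dis\big((x,L(x)),\partial A_\lam\big)<2.
\]
If $x\ge1$ and $L(x)\ge1$, then the distance is less than $\sqrt2$.
\item Neither $2$ nor $\sqrt2$ can be replaced by a smaller constant.
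\end{enumerate}
\end{thm}

Let $X(y)$ be the width of $Q$ at height $y$, with $X(y)=0$ for $y\ge H$. Part (1) says that
\begin{equation}\label{eq:rows}
\fl{X(k)}\le\lam_k\le\ce{X(k-1)}\qquad\text{for all }k\ge1.
\end{equation}
In particular, $-1<\lam_k-(W-2\eta k)<1+2\eta$ for $1\le k\le t$, and likewise for columns.

\subsection{The shape of a random S\'os permutation}

The ``Big Question'' of \cite{LP} asks for the expected shape of a random S\'os permutation, in either of two models. In the \emph{geometric} model, $\alpha$ is uniform in $(0,1)$. In the \emph{combinatorial} model, all S\'os permutations in $S_n$ are equally likely. The answer is the same in both.

Put $G=\xi+r+\eta r^2$, and choose $(\xi,\eta,r)$ at random according to
\begin{equation}\label{eq:law}
\frac{6}{\pi^2}\,\frac{d\xi\,d\eta\,dr}{G}\qquad\text{on}\qquad \{\xi,\eta,r>0,\ \xi+\eta<1\}.
\end{equation}
Let $\mathcal Q$ be the quadrilateral with vertices $(0,0)$, $(1+2\eta r,0)$, $(1,r)$ and $(0,r+2\xi)$, dilated by $G^{-1/2}$ so that it has area one.

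\begin{thm}[Limit law and expected shape]\label{thm:random}
Formula \eqref{eq:law} defines a probability measure. In both models, $n^{-1/2}A_\lam$ converges in distribution to $\mathcal Q$ in the Hausdorff metric as $n\to\infty$. For each $y\ge0$, the expectation of $\lam_{\fl{y\sqrt n}+1}/\sqrt n$ converges to
\[
\Phi(y)=\frac6{\pi^2}\iiint\left(\min\left\{\frac{1+2\eta r}{\sqrt G}-2\eta y,\ \frac{r+2\xi-y\sqrt G}{2\xi\sqrt G}\right\}\right)_{\!+}\frac{d\xi\,d\eta\,dr}{G},
\]
where the integral is over the domain in \eqref{eq:law} and $z_+=\max\{z,0\}$. In particular,
\[
\mathbb E\,\lam_1\sim\frac{16}{\pi^2}\sqrt n.
\]
\end{thm}

The constant $16/\pi^2\approx1.62$ may be compared with the constant $2$ for a uniform element of $S_n$ (see \cite{Romik}). In that setting the limit shape is deterministic, whereas here it remains random.

\subsection{Plan of the paper}

Section \ref{sec:lattice} finds the shape of the set of lattice points in a rectangle. From \cite{LP} we take the lattice viewpoint, the choice of basis, the upper bound on $I_k$ obtained by counting points on parallel lines, and the idea of matching it with parallel paths. The paths in \cite[Proposition 7]{LP} attain the bound up to an error of $3$. The new step is Lemma \ref{lem:window}, which attains it exactly, and does so for enough values of $k$ to determine $\lam$. Theorems \ref{thm:exact} and \ref{thm:sharp} are proved in Section \ref{sec:sos}, and Theorem \ref{thm:random} in Section \ref{sec:random}. Section \ref{sec:further} lists some open problems.

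\section{Monotone subsets of a lattice in a rectangle}\label{sec:lattice}

\subsection{The inscribed parallelogram}

Let $R=(0,U)\times(0,V)$. Let $\Lambda$ be any translate of $\Z\xv+\Z\yv$, where $\xv=\langle x_1,x_2\rangle$ and $\yv=\langle y_1,-y_2\rangle$ with $x_1,x_2,y_1,y_2>0$. We assume that
\begin{equation}\label{eq:reduced}
(x_1-y_1)(y_2-x_2)>0,
\end{equation}
and that there are real numbers $s,t>0$ with
\begin{equation}\label{eq:inscribed}
sx_1+ty_1=U,\qquad sx_2+ty_2=V.
\end{equation}
In this section we define
\[
\Delta=x_1y_2+x_2y_1,\quad \xi=\frac{x_1x_2}{\Delta},\quad \eta=\frac{y_1y_2}{\Delta},\quad W=s+2\eta t,\quad H=t+2\xi s,
\]
and we define $Q$ by \eqref{eq:Q}. Condition \eqref{eq:reduced} says that $\xi+\eta<1$. Hence $4\xi\eta<1$, and $Q$ has vertices $(0,0)$, $(W,0)$, $(s,t)$ and $(0,H)$.

By \eqref{eq:inscribed}, the points $(ty_1,0)$, $(0,ty_2)$, $(sx_1,V)$ and $(U,sx_2)$ are the vertices of a parallelogram $\Pi$ inscribed in $R$, with sides $s\xv$ and $t\yv$. See Figure \ref{fig:pi}.

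An \emph{$\xv$-line} is a line parallel to $\xv$ through a point of $\Lambda$, and a \emph{$\yv$-line} is defined in the same way. The points of $\Lambda$ on an $\xv$-line are increasing, and those on a $\yv$-line are decreasing. The functions
\[
a(u,v)=\frac{uy_2+vy_1}{\Delta},\qquad a^*(u,v)=\frac{ux_2+(V-v)x_1}{\Delta}
\]
are constant on $\yv$-lines and on $\xv$-lines, respectively, and their values on consecutive lines differ by $1$. On $\Pi$ they range over $[\eta t,W-\eta t]$ and $[\xi s,H-\xi s]$. For $0\le y\le t$ and $0\le x\le s$, let
\begin{align*}
g(y)&=\#\{\yv\text{-lines with }\eta y<a\le W-\eta y\},\\
g^*(x)&=\#\{\xv\text{-lines with }\xi x<a^*\le H-\xi x\}.
\end{align*}
Thus $g(y)$ is the floor or the ceiling of $W-2\eta y$, and $g^*(x)$ is the floor or the ceiling of $H-2\xi x$.

Put $S=\Lambda\cap R$. We assume \emph{general position}: no point of $\Lambda$ lies on the boundary of $R$, no side of $\Pi$ lies on an $\xv$-line or a $\yv$-line, and no two points of $S$ share a coordinate. Then $S$ determines a permutation, whose shape we call $\lam$. Exactly $T:=g(t)$ of the $\yv$-lines and $K:=g^*(s)$ of the $\xv$-lines meet $\Pi$, and
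\begin{equation}\label{eq:TK}
\fl s\le T\le\ce s,\qquad \fl t\le K\le\ce t.
\end{equation}

\begin{prop}[The shape of a lattice set]\label{prop:lattice}
Every cell of $A_\lam$ lies in the first $K$ rows or in the first $T$ columns. For $1\le k\le K$, the row length $\lam_k$ is the number of $\yv$-lines containing at least $k$ points of $S$, and
\begin{equation}\label{eq:g}
g(\min\{k,t\})\le\lam_k\le g(k-1).
\end{equation}
For $1\le j\le T$, the column length $\lam'_j$ is the number of $\xv$-lines containing at least $j$ points of $S$, and
\begin{equation}\label{eq:gstar}
g^*(\min\{j,s\})\le\lam'_j\le g^*(j-1).
\end{equation}
\end{prop}

\begin{figure}
\begin{tikzpicture}[scale=.5,>=stealth]
\fill[gray!25] (0,0)--(2,0)--(10,6)--(10,10)--(8,10)--(0,4)--cycle;
\draw (0,0) rectangle (10,10);
\draw[thick] (4,0)--(0,8)--(6,10)--(10,2)--cycle;
\draw[dashed] (2,0)--(0,4);
\draw[dashed] (8,10)--(10,6);
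\node at (2.8,7.7) {$\Pi$};
\node at (0.8,9.2) {$R$};
\draw[->] (11.5,5)--(14.5,6) node[above] {$\xv$};
\draw[->] (11.5,5)--(12.5,3) node[right] {$\yv$};
\end{tikzpicture}
\caption{The parallelogram $\Pi$. The dashed chords are translates of $k\yv$. For $k<t$, the lattice points in the shaded region form a largest union of $k$ increasing sets.}\label{fig:pi}
\end{figure}

\subsection{Symmetries and coordinates}

Two reflections preserve our hypotheses. The reflection $(u,v)\mapsto(u,V-v)$ conjugates $\lam$ and exchanges $(x_1,x_2,s,\xi,W,T,a)$ with $(y_1,y_2,t,\eta,H,K,a^*)$. It therefore turns statements about rows into statements about columns. The reflection $(u,v)\mapsto(v,u)$ exchanges $x_1$ with $x_2$ and $y_1$ with $y_2$, and it preserves $\lam$, $s$, $t$, $\xi$, $\eta$, $T$, $K$ and $a$. In proving statements about rows, we may therefore assume by \eqref{eq:reduced} that
\[
\sigma:=y_1/x_1<1\qquad\text{and}\qquad\tau:=x_2/y_2<1.
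\]
Put $\theta=\sigma\tau/(1+\sigma\tau)<1/2$. Since $\eta=\sigma/(1+\sigma\tau)$, we have
\[
\tau\eta=\theta,\qquad \eta/\sigma=1-\theta.
\]

Give the point $a\xv-c\yv$ the coordinates $(a,c)$. The first coordinate is the function $a$ defined above, and $\Lambda$ becomes a translate of $\Z^2$. Because $\langle y_1,y_2\rangle=2\eta\xv-(1-2\theta)\yv$, the corner $(U,V)=s\xv+t\langle y_1,y_2\rangle$ has coordinates $(W,C)$, where $C=(1-2\theta)t$. So $R$ is the set where $0<a<W$ and $c_-(a)<c<c_+(a)$, with
\begin{align*}
c_-(a)&=\max\{-\tau a,\ C-(W-a)/\sigma\},\\
c_+(a)&=\min\{a/\sigma,\ C+\tau(W-a)\}.
\end{align*}
The function $c_-$ is convex and $c_+$ is concave. We call the interval $(c_-(a),c_+(a))$ the \emph{chord} at $a$. In these coordinates,
\[
\Pi=[\eta t,W-\eta t]\times[-\theta t,(1-\theta)t].
\]
The parts of $R$ with $a\le\eta t$ and with $a\ge W-\eta t$ are the triangles cut off by $\Pi$ at the corners $(0,0)$ and $(U,V)$. This gives the following description.

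\begin{obs}[Chords]\label{obs:chords}
\leavevmode
\begin{enumerate}
\item For $0<a\le\eta t$, the chord is $(-\tau a,\,a/\sigma)$, and its length is $a/\eta$.
\item For $W-\eta t\le a<W$, the chord is $(C-(W-a)/\sigma,\,C+\tau(W-a))$, and its length is $(W-a)/\eta$.
\item The chords in (1) and (2) are contained in $(-\theta t,(1-\theta)t)$, and all other chords contain this interval.
\end{enumerate}
\end{obs}

\subsection{Largest unions of increasing sets}

Let $l_a$ be the number of points of $S$ on the $\yv$-line with coordinate $a$. An increasing set meets each $\yv$-line at most once. Hence, as in \cite[Observation 8]{LP},
\begin{equation}\label{eq:upper}
I_k\le\sum_a\min\{k,l_a\}.
\end{equation}

\begin{lem}\label{lem:window}
Equality holds in \eqref{eq:upper} for $0\le k\le K$. Moreover, $I_K$ is the number of points of $S$ on the $K$ $\xv$-lines that meet $\Pi$.
\end{lem}

\begin{proof}
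First let $k=K$, and take the points of $S$ on those $K$ lines. They form a union of $K$ increasing sets. By Observation \ref{obs:chords}(3), this union contains $K$ points of each $\yv$-line that meets $\Pi$, and all $l_a$ points of any other $\yv$-line. So it attains the bound \eqref{eq:upper}.

Now let $1\le k<K$, so that $k<t$ by \eqref{eq:TK}. Let $\psi$ be the continuous function with
\[
\psi(a)=-\theta k\quad\text{for }a\le\eta k,\qquad \psi(a)=C-(1-\theta)k\quad\text{for }a\ge W-\eta k,
\]
which is affine between these two ranges. On the $\yv$-line with coordinate $a$, the \emph{window} $\psi(a)\le c<\psi(a)+k$ contains exactly $k$ points of $\Lambda$. For $1\le i\le k$, let $P_i$ consist of the point with the $i$th smallest value of $c$ in each window.

We claim that $P_i$ is increasing. The slope of the middle piece of $\psi$ is positive and equals
\[
\frac{C-(1-2\theta)k}{W-2\eta k}=\frac{(1-2\theta)(t-k)}{s+2\eta(t-k)}<\frac{1-2\theta}{2\eta}=\frac{1-\sigma\tau}{2\sigma}<\frac1{2\sigma}.
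\]
Hence consecutive points of $P_i$ differ by $\xv-d\yv$, where $d$ is an integer with $0\le d<1+1/(2\sigma)$. If $\sigma\le1/2$, this gives $d<1/\sigma$. If $\sigma>1/2$, it gives $d\le1$, and again $d<1/\sigma$. So both entries of $\xv-d\yv=\langle x_1-dy_1,\,x_2+dy_2\rangle$ are positive, which proves the claim.

It remains to count the points of $S$ in the windows. If $a\le\eta k$ or $a\ge W-\eta k$, then by Observation \ref{obs:chords}(1) and (2) the window contains the chord. It therefore contains all $l_a$ points of $S$ on that line. At $a=\eta k$ and at $a=W-\eta k$ we have $c_-=\psi$ and $c_+=\psi+k$. Between these values, convexity of $c_-$ and concavity of $c_+$ give $c_-\le\psi$ and $\psi+k\le c_+$. There the window lies in the closure of $R$, so by general position all $k$ of its lattice points are in $S$. Thus $S\cap(P_1\cup\cdots\cup P_k)$ attains the bound \eqref{eq:upper}.
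\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
For $1\le k\le K$, Theorem \ref{thm:greene} and Lemma \ref{lem:window} give
\[
\lam_k=I_k-I_{k-1}=\#\{a:l_a\ge k\}.
\]
A chord containing $k$ lattice points has length greater than $k-1$, and $k-1<t$ by \eqref{eq:TK}. Observation \ref{obs:chords} then forces $\eta(k-1)<a<W-\eta(k-1)$, so $\lam_k\le g(k-1)$. If $k\le t$, each line counted by $g(k)$ has a chord of length at least $k$. The endpoints of the chord are not lattice points, so $l_a\ge k$. If $t<k\le K$, each of the $g(t)$ lines meeting $\Pi$ has $l_a\ge K\ge k$. This proves \eqref{eq:g}. The statements about columns follow by symmetry.

By Observation \ref{obs:chords}(3), every point of $S$ lies on one of the $K$ $\xv$-lines or one of the $T$ $\yv$-lines that meet $\Pi$. These two families cross in $KT$ points, all of which are in $S$. By Lemma \ref{lem:window} and its reflection,
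\[
|S|=I_K+D_T-KT.
\]
The first $K$ rows of $A_\lam$ have $I_K$ cells, the first $T$ columns have $D_T$ cells, and at most $KT$ cells are common to both. Together they therefore contain all $|S|$ cells.
\end{proof}

\subsection{Comparing the shape with $Q$}

Let $\Gamma$ be the broken line through $(0,H)$, $(s,t)$ and $(W,0)$. Then $Q\setminus\Gamma$ is the part of the quadrant where both inequalities in \eqref{eq:Q} are strict.

\begin{prop}[Cells]\label{prop:cells}
Let $j,k\ge1$ be integers. If the point $(j,k)$ lies in $Q$, then $j\le\lam_k$. If $j\le\lam_k$, then the point $(j-1,k-1)$ lies in $Q\setminus\Gamma$.
\end{prop}

\begin{proof}
Suppose $(j,k)\in Q$. Since $s+2\eta t=W$, we have $k\le t$ or $j\le s$, and by symmetry we may assume $k\le t$. Then $k\le K$, and \eqref{eq:g} gives $\lam_k\ge\fl{W-2\eta k}\ge j$.

Suppose $j\le\lam_k$. By Proposition \ref{prop:lattice} we have $k\le K$ or $j\le T$, and by symmetry we may assume $k\le K$. Put $x=j-1$ and $y=k-1$, so that $y<t$. By \eqref{eq:g}, $j\le\ce{W-2\eta y}$, so $x<W-2\eta y=s+2\eta(t-y)$. Since $4\xi\eta<1$, we also have
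\[
y+2\xi x<y+2\xi s+4\xi\eta(t-y)<t+2\xi s=H.\qedhere
\]
\end{proof}

\begin{prop}[Distances]\label{prop:dist}
Let $P=(x,y)\in\Gamma$. If $P\in A_\lam$, or if $x\ge1$ and $y\ge1$, then $\dis(P,\partial A_\lam)<\sqrt2$.
\end{prop}

\begin{proof}
The points $P^+=(\ce x,\ce y)$ and $P^-=(\fl x,\fl y)$ are at distance less than $\sqrt2$ from $P$. Since $P^+\notin Q\setminus\Gamma$, Proposition \ref{prop:cells} shows that the cell with lower left corner $P^+$ is not a cell of $A_\lam$. So if $P\in A_\lam$, the segment from $P$ to $P^+$ meets $\partial A_\lam$. Now suppose $P\notin A_\lam$ and $x,y\ge1$. Then $P^-$ is a point of $Q$ with positive integer coordinates, so $P^-\in A_\lam$ by Proposition \ref{prop:cells}. The segment from $P^-$ to $P$ then meets $\partial A_\lam$.
\end{proof}

\section{The shape of the permutation $w(n,\alpha)$}\label{sec:sos}

\subsection{The lattice of a S\'os permutation}

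We recall some standard facts about continued fractions \cite[Chapter X]{HW}. Write $\alpha=[0;d_1,d_2,\ldots]$ and $\tau_j=[0;d_{j+2},d_{j+3},\ldots]\in(0,1)$. Then
\begin{equation}\label{eq:cf}
\alpha=\frac{p_{j+1}+\tau_jp_j}{q_{j+1}+\tau_jq_j},\qquad q_j\delta_j=\frac1{q_{j+1}+\tau_jq_j},\qquad q_{j+1}\delta_{j+1}=\tau_jq_j\delta_j.
\end{equation}
Also $p_e/q_e<\alpha<p_o/q_o$ and $p_oq_e-p_eq_o=1$.

Assume \eqref{eq:nontrivial}. The lattice $\Lambda_0=\{(i,n(i\alpha-p)):i,p\in\Z\}$ has the basis
\[
\xv=\langle q_e,\,nq_e\delta_e\rangle,\qquad \yv=\langle q_o,\,-nq_o\delta_o\rangle,
\]
for which $\Delta=n$. Its points in $(0,n]\times[0,n)$ are exactly the points $(i,nf(i))$ with $1\le i\le n$.

We have $q_m<q_{m+1}$, since equality would force $m=0$ and $\delta_1=1-\alpha>1/n$. By \eqref{eq:cf} we also have $q_m\delta_m>q_{m+1}\delta_{m+1}$. So \eqref{eq:reduced} holds. With $U=V=n$, the solution of \eqref{eq:inscribed} is \eqref{eq:st}, and it is positive because $1/n$ lies strictly between $\delta_e$ and $\delta_o$. Adding $y_2$ times the first equation in \eqref{eq:inscribed} to $y_1$ times the second gives $s+2\eta t=y_1+y_2$. Similarly $t+2\xi s=x_1+x_2$. Thus the quantities $W,H,\xi,\eta$ of Section \ref{sec:lattice} agree with those in \eqref{eq:params}.

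\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\Lambda=\Lambda_0+\langle-\epsilon,\epsilon^2\rangle$ with $\epsilon>0$ small. Then $S=\Lambda\cap(0,n)^2$ is the translate of $\{(i,nf(i))\}_{i=1}^n$, and we are in general position. The functions $a$ and $a^*$ take integer values on $\Lambda_0$, and
\[
a(i,nf(i))=p_oi-q_o\fl{\alpha i},\qquad a^*(i,nf(i))=q_e\fl{\alpha i}-p_ei+q_e.
\]
The translation lowers both $a$ and $a^*$ by small positive amounts. So for small $\epsilon$, at the finitely many arguments used in Proposition \ref{prop:lattice},
\begin{equation}\label{eq:gfloor}
g(y)=\fl{W-\eta y}-\fl{\eta y},\qquad g^*(x)=\fl{H-\xi x}-\fl{\xi x}.
\end{equation}
Proposition \ref{prop:lattice} now gives everything except the formulas for $I_k$ and $D_j$. The points of $S$ on a $\yv$-line are consecutive lattice points of that line, so
\[
\sum_a\min\{k,l_a\}=n-\#\{\zv\in S:\zv+k\yv\in S\}.
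\]
The point $\zv\in S$ with index $i$ is counted on the right exactly when $i+kq_o\le n$ and $f(i)\ge kq_o\delta_o$. This is the formula for $I_k$. The same argument with $j\xv$ in place of $k\yv$ gives the formula for $D_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, parts (1) and (2)]
Part (1) is Proposition \ref{prop:cells}. For part (2), Proposition \ref{prop:dist} leaves only the points $P=(x,y)\in\Gamma\setminus A_\lam$ with $y<1$ or $x<1$.

The points $(0,0)$ and $(0,n)$ belong to $\Lambda_0$. The line through $(0,0)$ parallel to $\xv$ crosses the interior of $\Pi$, and so does the line through $(0,n)$ parallel to $\yv$. Hence $K,T\ge1$. Since $\xi,\eta<1$, the inequalities \eqref{eq:g} and \eqref{eq:gstar} together with \eqref{eq:gfloor} give
\begin{equation}\label{eq:arm}
\fl{W-\eta}\le\lam_1\le W,\qquad\fl{H-\xi}\le\lam'_1\le H.
\end{equation}
If $y<1$, then $(\lam_1,y)\in\partial A_\lam$ and $0<x-\lam_1\le W-\lam_1<1+\eta<2$. The case $x<1$ is the same with $\lam_1'$ in place of $\lam_1$.
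\end{proof}

\begin{remark}
Section \ref{sec:lattice} allows any translate of the lattice. So for the sequence $(\alpha i+\beta\bmod1)_{i=1}^n$ with any real $\beta$, Proposition \ref{prop:lattice} gives the exact shape. Part (1) of Theorem \ref{thm:sharp} and the bound $\sqrt2$ then hold with the same $Q$. Our proof of the bound $2$ near the axes uses $\beta=0$.
\end{remark}

\subsection{The constants are best possible}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, part (3)]
For the constant $2$, fix $q\ge2$, put $n=q^2+3q$, and let $\alpha$ decrease to $1/(q+1)$ through irrational values. Eventually $m=1$, $p_o/q_o=1/q$ and $p_e/q_e=1/(q+1)$. Moreover,
\[
W\to q+\frac n{q+1}=2q+2-\frac2{q+1}.
\]
Write $i=(q+1)j+h$ with $0\le h\le q$. For $\alpha$ close to $1/(q+1)$, the $i$th entry of the first list in Theorem \ref{thm:exact} is $i-qj=j+h$. Since $n=(q+1)^2+(q-1)$, all entries lie in $\{1,\ldots,2q\}$, and so $\lam_1\le2q$. The distance from $(W,0)$ to $\partial A_\lam$ is therefore at least $W-2q$. For large $q$, this is as close to $2$ as we like.

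For the constant $\sqrt2$, fix a large integer $N$ and put
\[
q=N^2,\qquad d=N^2+N-1,\qquad q'=dq+1,\qquad n=q^2+q'^2.
\]
Take $d_1=q$ and $d_2=d$, so that $q_1=q$ and $q_2=q'$. Let $\tau_1$ tend to $q/q'$ through irrational values. By \eqref{eq:cf}, $nq_1\delta_1\to q'$ and $nq_2\delta_2\to q$. So eventually $m=1$, and in the limit
\[
W=H=q+q',\qquad \xi=\eta=\frac{qq'}n,\qquad s=t=\frac n{q+q'}.
\]
We compute with these limiting values. Put
\[
\kappa=1-\frac{q^2}{q+q'}=\frac{N^3+1}{N^4+N^3+1}.
\]
Since $\eta<1/d$, we have $2\eta<\kappa<1/2$ for large $N$. Now
\[
\eta t=q-1+\kappa,\qquad W-\eta t=q'+1-\kappa,
\]
so $T=K=q'-q+1$ and $s=t=K+1-2\kappa$. Next, $0<\eta t-\eta(K-1)<2\eta<\kappa$. Hence $\eta(K-1)$ lies strictly between $q-1$ and $q$, and $W-\eta(K-1)$ lies strictly between $q'$ and $q'+1$. Thus $g(K-1)=T$, and in the same way $g^*(T-1)=K$.

None of the numbers we have rounded is an integer. So these values of $T$, $K$, $g(K-1)$ and $g^*(T-1)$ remain valid for $\tau_1$ close to $q/q'$. By \eqref{eq:g} and \eqref{eq:gstar}, $\lam_K\le T$ and $\lam'_T\le K$. Every cell of $A_\lam$ other than $(T,K)$ therefore lies in the first $K-1$ rows or the first $T-1$ columns. It follows that the distance from the point $(s,t)\in\Gamma$ to $A_\lam$ is at least
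\[
\min\{2-2\kappa,\ \sqrt2\,(1-2\kappa)\}-o(1)\qquad\text{as }\tau_1\to q/q'.
\]
Finally, $s,t\ge1$, and $\kappa\to0$ as $N\to\infty$.
\end{proof}

\section{Random S\'os permutations}\label{sec:random}

A \emph{Farey interval} is an open interval between consecutive reduced fractions in $[0,1]$ with denominators at most $n$. Sur\'anyi's theorem \cite{Suranyi} (see also \cite{BKPT}) says that $w(n,\alpha)=w(n,\alpha')$ if and only if $\alpha$ and $\alpha'$ lie in the same Farey interval. So we can realize the combinatorial model by choosing a Farey interval uniformly and then choosing $\alpha$ uniformly inside it. There are $(3/\pi^2+o(1))n^2$ Farey intervals, each of length at least $1/n^2$. Hence in both models the density of $\alpha$ is bounded by an absolute constant. In particular, \eqref{eq:nontrivial} fails with probability $O(1/n)$.

\subsection{The distribution of the convergents}

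When \eqref{eq:nontrivial} holds, put
\[
\sigma=q_m/q_{m+1},\qquad\tau=\tau_m,\qquad\rho=q_{m+1}/\sqrt n,\qquad\omega=1+\sigma\tau.
\]
By \eqref{eq:cf}, the condition $\delta_{m+1}<1/n<\delta_m$ says that $(\sigma,\tau,\rho)$ lies in
\[
\Omega=\{0<\sigma<1,\ 0<\tau<1,\ \rho>0,\ \tau<\rho^2\omega<1/\sigma\}.
\]
If $m$ is odd, then \eqref{eq:cf} also gives
\begin{equation}\label{eq:normalized}
\frac1{\sqrt n}(x_1,x_2,y_1,y_2)=\Big(\rho,\ \frac\tau{\rho\omega},\ \sigma\rho,\ \frac1{\rho\omega}\Big).
\end{equation}
If $m$ is even, the same holds with $(x_1,x_2)$ and $(y_1,y_2)$ exchanged.

For the geometric model, the next proposition is a variant of the renewal theorem of Sinai and Ulcigrai \cite{SU}, whose limit law Ustinov \cite{Ustinov} made explicit by counting pairs of consecutive denominators. We use the same kind of count to treat both models.

\begin{prop}[Limit law for the parameters]\label{prop:param}
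In both models, $(m\bmod2,\sigma,\tau,\rho)$ converges in distribution. The limit is the probability measure on $\{0,1\}\times\Omega$ whose restriction to each of the two copies of $\Omega$ is
\begin{equation}\label{eq:half}
\frac6{\pi^2}\,\frac{d\sigma\,d\tau\,d\rho}{\rho\,\omega^2}.
\end{equation}
\end{prop}

\begin{proof}
Integrating first in $\rho$, and then using the symmetry between $\sigma$ and $\tau$, we find that \eqref{eq:half} has mass
\[
\frac3{\pi^2}\int_0^1\!\!\int_0^1\frac{-\log(\sigma\tau)}{(1+\sigma\tau)^2}\,d\sigma\,d\tau=\frac6{\pi^2}\int_0^1\frac{-\log\sigma}{1+\sigma}\,d\sigma=\frac12.
\]
So the proposed limit has mass one. It therefore suffices to prove that the probabilities converge for a fixed parity and a fixed box $B=[\sigma',\sigma'']\times[\tau',\tau'']\times[\rho',\rho'']\subset\Omega$ of positive volume.

We use the following standard consequence of M\"obius inversion. A convex region within distance $M\ge2$ of the origin contains $(6/\pi^2)\cdot\text{area}+O(M\log M)$ points with coprime integer coordinates.

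Let $q<q'$ be coprime, with $q/q'\in[\sigma',\sigma'']$ and $q'/\sqrt n\in[\rho',\rho'']$. The rational number $q'/q$ has exactly two continued fraction expansions, and their lengths differ by one. Since $q_{m+1}/q_m=[d_{m+1};d_m,\ldots,d_1]$, exactly one string $d_1,\ldots,d_{m+1}$ has $(q_m,q_{m+1})=(q,q')$ with $m$ of the given parity. By \eqref{eq:cf}, the numbers $\alpha$ that begin with this string and have $\tau_m\in[\tau',\tau'']$ are the irrational points of an interval $J$ of length
\[
|J|=\int_{\tau'}^{\tau''}\frac{d\tau}{(q'+\tau q)^2}.
\]
Because $B\subset\Omega$, all of them satisfy $\delta_{m+1}<1/n<\delta_m$. For large $n$ we have $q\ge2$, hence $m\ge1$, and so they also satisfy \eqref{eq:nontrivial}. Up to a null set, our event is therefore the disjoint union of these intervals $J$.

In the geometric model, we sum $|J|$ over the coprime pairs $(q,q')$. This is a Riemann sum in the variables $(u,u')=(q,q')/\sqrt n$, and it converges to
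\[
\frac6{\pi^2}\iiint\frac{du\,du'\,d\tau}{(u'+\tau u)^2}=\frac6{\pi^2}\iiint_B\frac{d\sigma\,d\tau\,d\rho}{\rho\,\omega^2},
\]
where we have substituted $(u,u')=(\sigma\rho,\rho)$.

In the combinatorial model, it is enough to show that $J$ has probability $(1+o(1))|J|$, uniformly in $(q,q')$. The reduced fractions in $J$ with denominator at most $n$ are the numbers
\[
\frac{jp_{m+1}+kp_m}{jq'+kq},\qquad j>0,\quad\gcd(j,k)=1,\quad\tau'\le\frac kj\le\tau'',\quad jq'+kq\le n.
\]
The inequalities define a triangle in the $(j,k)$-plane. It lies within distance $O(\sqrt n)$ of the origin, and its area is $n^2|J|/2$, which is of order $n$. So $J$ contains $(3/\pi^2+o(1))n^2|J|$ such fractions. This count differs by at most $2$ from the number of Farey intervals inside $J$, and from the number that meet $J$. Dividing by the total number of Farey intervals completes the proof.
\end{proof}

\subsection{Convergence of the shape}

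Convergence of expectations requires a tail bound.

\begin{lem}\label{lem:tail}
In both models, $\mathbb P(\lam_1>z\sqrt n)=O(z^{-2})$, uniformly in $n$ and in $z>0$.
\end{lem}

\begin{proof}
Since the density of $\alpha$ is bounded, it suffices to treat the geometric model. We may assume $z\le\sqrt n$, so \eqref{eq:nontrivial} fails with probability at most $2/z^2$. When it holds, \eqref{eq:arm} and \eqref{eq:normalized} give $\lam_1\le y_1+y_2\le2\sqrt n\max\{\rho,1/\rho\}$. So $\lam_1>z\sqrt n$ forces $\rho>z/2$ or $\rho<2/z$.

In the first case, $q_m<\sqrt n/\rho$ and $q_m\delta_m<1/(\rho\sqrt n)$. In the second case, $q_{m+1}=\rho\sqrt n$ and $q_{m+1}\delta_{m+1}<\rho/\sqrt n$. Either way, there is a positive integer $q<2\sqrt n/z$ such that $q\alpha$ is within $2/(z\sqrt n)$ of an integer. The set of such $\alpha$ has measure at most $8/z^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
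By \eqref{eq:normalized}, the quadrilateral $n^{-1/2}Q$ is a fixed continuous function of $(m\bmod2,\sigma,\tau,\rho)$. So it converges in distribution by Proposition \ref{prop:param}. We first identify the limit.

Put $r=t/s$ and $G=\xi+r+\eta r^2$. The area of $Q$ is $s^2G=(Wt+Hs)/2$, and this equals $n$ by \eqref{eq:inscribed}. Thus $n^{-1/2}Q$ is the quadrilateral $\mathcal Q$ with parameters $(\xi,\eta,r)$. For odd $m$, equations \eqref{eq:inscribed} and \eqref{eq:normalized} give
\[
\xi=\frac\tau\omega,\qquad\eta=\frac\sigma\omega,\qquad\rho^2\omega=\frac{r+\tau}{1+\sigma r}.
\]
These formulas define a bijection from $\Omega$ onto the domain in \eqref{eq:law}. Indeed, $\omega$ is recovered as the root of $\xi\eta\omega^2-\omega+1$ in $(1,2)$, and $(1-\sigma)(1-\tau)=\omega(1-\xi-\eta)$. For fixed $\sigma$ and $\tau$, the quantity $\rho^2\omega$ increases from $\tau$ to $1/\sigma$ as $r$ increases from $0$ to $\infty$. We compute
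\[
d\xi\,d\eta=\frac{1-\sigma\tau}{\omega^3}\,d\sigma\,d\tau,\qquad\frac{2\,d\rho}\rho=\frac{(1-\sigma\tau)\,dr}{(r+\tau)(1+\sigma r)}=\frac{(1-\sigma\tau)\,dr}{\omega G},
\]
the second identity being for fixed $\sigma$ and $\tau$. So \eqref{eq:half} is carried to one half of \eqref{eq:law}. For even $m$ we must also apply the map $(\xi,\eta,r)\mapsto(\eta,\xi,1/r)$, which preserves \eqref{eq:law}. Adding the two halves shows that \eqref{eq:law} is a probability measure and that $n^{-1/2}Q$ converges in distribution to $\mathcal Q$.

By Theorem \ref{thm:sharp}(1) and \eqref{eq:arm}, the Hausdorff distance between $A_\lam$ and $Q$ is at most $2$. Hence $n^{-1/2}A_\lam$ has the same limit.

The width of $\mathcal Q$ at height $y$ is jointly continuous in $y\ge0$ and $(\xi,\eta,r)$. So by \eqref{eq:rows}, the variable $\lam_{\fl{y\sqrt n}+1}/\sqrt n$ converges in distribution to that width. It is at most $\lam_1/\sqrt n$, so it is uniformly integrable by Lemma \ref{lem:tail}. Its expectation therefore converges to the expected width, which is $\Phi(y)$.

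It remains to compute $\Phi(0)$. The value of $W/\sqrt n$ is $\sigma\rho+1/(\rho\omega)$ for odd $m$, and $\rho+\tau/(\rho\omega)$ for even $m$. Integrating over $\sqrt{\tau/\omega}<\rho<1/\sqrt{\sigma\omega}$ gives
\begin{align*}
\Phi(0)&=\frac6{\pi^2}\iiint_\Omega\Big((1+\sigma)\rho+\frac{1+\tau}{\rho\omega}\Big)\frac{d\sigma\,d\tau\,d\rho}{\rho\,\omega^2}\\
&=\frac6{\pi^2}\int_0^1\!\!\int_0^1\Big(\frac{1+\sigma}{\sqrt\sigma}+\frac{1+\tau}{\sqrt\tau}\Big)\frac{1-\sqrt{\sigma\tau}}{(1+\sigma\tau)^{5/2}}\,d\sigma\,d\tau.
\end{align*}
The two terms contribute equally. In the first, substitute $\tau=z^2/\sigma$ and use $\int_{z^2}^1(1+\sigma)\sigma^{-3/2}\,d\sigma=2(1-z^2)/z$. We obtain
\[
\Phi(0)=\frac{48}{\pi^2}\int_0^1\frac{(1-z)(1-z^2)}{(1+z^2)^{5/2}}\,dz=\frac{16}{\pi^2}\left[-\frac{(1-z)^3}{(1+z^2)^{3/2}}\right]_0^1=\frac{16}{\pi^2}.\qedhere
\]
\end{proof}

\section{Further directions}\label{sec:further}

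We close with three problems that our results leave open.

\begin{itemize}
\item We have evaluated the integral for $\Phi(y)$ only at $y=0$. A closed form for all $y$ would be of interest, as would a rate of convergence in Theorem \ref{thm:random}.
\item Theorem \ref{thm:exact} computes the shape of any S\'os permutation. It would be interesting to characterize and count the partitions of $n$ that arise in this way.
\item Lattice points in a box of dimension three or more also form a poset under the coordinatewise order. One can ask whether a bound like \eqref{eq:upper}, with lattice hyperplanes in place of lines, is still attained.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BKPT}
S.~Bockting-Conrad, Y.~Kashina, T.~K. Petersen, and B.~E. Tenner.
\newblock S\'os permutations.
\newblock {\em Amer. Math. Monthly}, 128(5):407--422, 2021.

\bibitem{BS}
D.~W. Boyd and J.~M. Steele.
\newblock Monotone subsequences in the sequence of fractional parts of multiples of an irrational.
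\newblock {\em J. Reine Angew. Math.}, 306:49--59, 1979.

\bibitem{dJS}
A.~del Junco and J.~M. Steele.
\newblock Growth rates for monotone subsequences.
\newblock {\em Proc. Amer. Math. Soc.}, 71(2):179--182, 1978.

\bibitem{Greene}
C.~Greene.
\newblock An extension of Schensted's theorem.
\newblock {\em Advances in Math.}, 14:254--265, 1974.

\bibitem{HW}
G.~H. Hardy and E.~M. Wright.
\newblock {\em An introduction to the theory of numbers}.
\newblock Oxford University Press, sixth edition, 2008.

\bibitem{LP}
K.~Liechty and T.~K. Petersen.
\newblock Monotone subsets in lattices and the Schensted shape of a S\'os permutation.
\newblock {\em Combinatorial Theory}, 2022. arXiv:2107.11515.

\bibitem{Romik}
D.~Romik.
\newblock {\em The surprising mathematics of longest increasing subsequences}.
\newblock Cambridge University Press, 2015.

\bibitem{Schensted}
C.~Schensted.
\newblock Longest increasing and decreasing subsequences.
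\newblock {\em Canadian J. Math.}, 13:179--191, 1961.

\bibitem{SU}
Ya.~G. Sinai and C.~Ulcigrai.
\newblock Renewal-type limit theorem for the Gauss map and continued fractions.
\newblock {\em Ergodic Theory Dynam. Systems}, 28:643--655, 2008. arXiv:0710.1283.

\bibitem{Sos}
V.~T. S\'os.
\newblock On the distribution mod 1 of the sequence $n\alpha$.
\newblock {\em Ann. Univ. Sci. Budapest E\"otv\"os Sect. Math.}, 1:127--134, 1958.

\bibitem{Suranyi}
J.~Sur\'anyi.
\newblock \"Uber die Anordnung der Vielfachen einer reellen Zahl mod 1.
\newblock {\em Ann. Univ. Sci. Budapest E\"otv\"os Sect. Math.}, 1:107--111, 1958.

\bibitem{Ustinov}
A.~V. Ustinov.
\newblock On the statistical properties of elements of continued fractions.
\newblock {\em Dokl. Math.}, 79:87--89, 2009.

\end{thebibliography}

\end{document}
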